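\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}\par\nobreak\noindent}

\begin{document}

\centerline{\bf Bose-Einstein condensate in an arbitrary gravitational field:}
\centerline{\bf sharp bounds for all interaction strengths}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

{\it We prove two inequalities for a repulsive condensate in a uniformly convex
potential. The first bounds a transport distance between any state and the
Gross-Pitaevskii ground state by the excess energy of that state. The second
bounds the excess energy of a log-concave state by the mean square of the
unbalanced force on it. The constants do not depend on the interaction, and
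they are optimal at every interaction strength. The inequalities control the
position, widths and root mean square momenta of a trapped cloud in a Newtonian
field which need not be quadratic. They also give two-sided bounds on the tidal
deformation and an explicit error for the gravity gradient approximation.}

\vspace{0.5cm}

A trapped Bose-Einstein condensate is displaced by gravity and deformed by its
gradient. Kulikov \cite{kul} computed both effects from the Gross-Pitaevskii
(GP) equation. He expanded the Newtonian potential to second order, kept the
diagonal part of the gradient tensor, and found the size and the shift of the
cloud for the ideal gas and in the Thomas-Fermi (TF) limit. For the ideal gas
he also found the momentum anisotropy. This leaves open what happens between
the two limits, and how large an error is made by truncating the field.

Much is known about the GP ground state itself. It has been studied
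variationally and numerically \cite{bp,ds} and derived from the many-body
problem \cite{lsy}. Its surface layer at strong interaction has been described
formally \cite{ff} and rigorously, for isotropic traps \cite{gp} and for general
planar traps \cite{ks}. Computable error estimates exist for finite element
approximations \cite{xx}. We know of no earlier estimate of its response to a
general force which is both sharp and independent of the interaction.

We obtain such an estimate from analogues, for the GP energy, of Talagrand's
transport inequality \cite{tal} and of the logarithmic Sobolev inequality
\cite{ov}. The closest earlier results treat the two limits separately. Without
the kinetic term, the energy is convex along optimal transport and both
inequalities are known \cite{mc,otto}. Without the interaction, the position
part of our first inequality follows from \cite{ov} and the uniform
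log-concavity of the ground state \cite{bl}, and the relaxation of the energy
in an isotropic harmonic trap is treated in \cite{gst,mms}. Neither argument
covers the sum of the two terms. The kinetic energy is not convex along optimal
transport \cite{cs,mms}, while the curvature of the logarithm of the density at
the center of the cloud is lost in the TF limit. Our main observation is that
the kinetic energy nevertheless lies above its tangent at every log-concave
density. We prove this by the transport method of Cordero-Erausquin \cite{ce}.

We measure lengths in units of $\zeta=(\hbar/m\omega_\perp)^{1/2}$ and energies
in units of $\hbar\omega_\perp$, where $\omega_\perp$ is a reference trap
frequency. For $N$ atoms with scattering length $a\ge0$, the energy per atom is
\begin{equation}
E(\phi)=\int_{\R^3}\Big[\frac12|\nabla\phi|^2+U|\phi|^2+\frac\beta2|\phi|^4\Big],
\qquad \beta=\frac{4\pi aN}{\zeta}. \label{en}
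\end{equation}
A {\it state} is a complex function $\phi\in H^1(\R^3)$ with $|x|\phi\in L^2$
and $\int|\phi|^2=1$. The potential $U=V_{trap}+\Phi$ contains the full
Newtonian potential $\Phi$. We assume that $U\in C^2(\R^3)$, that its Hessian is
bounded, and that
\begin{equation}
\nabla^2U(x)\ge A>0\quad\text{for all }x, \label{hyp}
\end{equation}
where $A$ is a constant symmetric matrix. Its least eigenvalue is denoted by
$\omega^2$. For a harmonic trap $V_{trap}=\frac12x\cdot\Omega^2x$, condition
(\ref{hyp}) holds whenever $\sup\|\nabla^2\Phi\|$ is smaller than the least
squared trap frequency. No symmetry is assumed. The energy has a minimizer
$\psi>0$, unique up to a phase \cite{lsy}, and
\begin{equation}
-\tfrac12\Delta\psi+U\psi+\beta\psi^3=\mu\psi. \label{gp}
\end{equation}
By elliptic regularity \cite{gt}, $\psi$ is bounded and of class $C^3$.

To compare two states, put $v_\phi=\nabla\phi/\phi$ where $\phi\neq0$. Let
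$\nu_\phi$ be the distribution of the pair $(x,v_\phi(x))$ when $x$ has the
density $|\phi|^2$. We define
\begin{equation}
D(\phi,\phi')^2=\inf_\pi\int\big[(x-x')\cdot A(x-x')+|v-v'|^2\big]\,d\pi ,
\label{dist}
\end{equation}
where $\pi$ runs over joint distributions with marginals $\nu_\phi$ and
$\nu_{\phi'}$. This is a Wasserstein distance of the type used in \cite{gts}.
It satisfies $D\ge\omega W_2$, where $W_2$ is the least root mean square (rms)
displacement which carries one density into the other.

The distance $D$ also controls the usual observables. Choose axes in which $A$
is diagonal. Let $\bar x_i$ be the center of the cloud, $\sigma_i$ its standard
deviation, and $p_i=\|\partial_i\phi\|_2$ its rms momentum along the $i$-th
axis. Since $p_i^2=\int|v_i|^2d\nu_\phi$, the triangle inequality in $L^2(\pi)$
gives
\begin{equation}
\sum_i\Big\{A_{ii}\big[(\bar x_i-\bar x_i')^2+(\sigma_i-\sigma_i')^2\big]
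+(p_i-p_i')^2\Big\}\le D(\phi,\phi')^2. \label{obs}
\end{equation}

We call a state $\chi=e^{-w}$ {\it regular} if $w\in C^3(\R^3)$ is real and
convex, and $\nabla w$ and $\nabla^2w$ grow at most polynomially. Like every
integrable log-concave function, $\chi^2$ then decays exponentially. The local
chemical potential of $\chi$ and the size of its unbalanced force are
\begin{equation}
\mu_\chi(x)=-\frac{\Delta\chi}{2\chi}+U+\beta\chi^2,\qquad
\eta(\chi)^2=\int\chi^2\,\nabla\mu_\chi\cdot A^{-1}\nabla\mu_\chi . \label{eta}
\end{equation}

Our main result is the following. {\it Assume (\ref{hyp}) and let $\beta\ge0$ be
arbitrary. Then the ground state $\psi$ is regular, and}
\begin{align}
D(\phi,\psi)^2&\le2\,[E(\phi)-E(\psi)]
&&\text{\it for every state }\phi, \label{main1}\\
2\,[E(\chi)-E(\psi)]&\le\eta(\chi)^2
&&\text{\it for every regular state }\chi. \label{main2}
\end{align}
{\it If $\nabla^2U\equiv A$, both are equalities for all translates of $\psi$,
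so neither constant can be improved for any $\beta$.}

In particular $D(\chi,\psi)\le\eta(\chi)$, a bound whose right side does not
involve the unknown ground state. We prove the result in (a) and (b), and apply
it to gravity in (c)--(e).

\head{(a) Regularity of the ground state}
Log-concavity follows from the concavity maximum principle of Korevaar and of
Caffarelli and Spruck \cite{kor,csp}. We give the argument for completeness.
Let $u=e^{-w}$ be the positive minimizer of (\ref{en}) among states which
vanish outside a ball $B$. It belongs to $C^2(\overline B)$ and solves
(\ref{gp}) with a constant $\mu_B$. Hence
\begin{equation}
\Delta w=|\nabla w|^2-2(U+\beta u^2-\mu_B). \label{ric}
\end{equation}
On $\partial B$, Hopf's lemma gives $\nabla u\ne0$, and the curvature of the
sphere makes the tangential part of $\nabla^2u$ negative definite. Therefore
$u\nabla^2w=u^{-1}\nabla u\otimes\nabla u-\nabla^2u$ is positive definite near
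$\partial B$.

Put $z=(x+y)/2$ and $r(x,y)=u(x)u(y)/u(z)^2$, and suppose that $\sup r>1$.
Take a convergent maximizing sequence. If $z$ tends to $\partial B$, then $x$
and $y$ tend to the same boundary point, near which $w$ is convex and $r\le1$.
If $z$ stays inside and $x$ or $y$ tends to $\partial B$, then $r\to0$. So the
supremum is attained at interior points $x\ne y$.

At these points $\nabla w(x)=\nabla w(y)=\nabla w(z)$. Translating $x$ and $y$
together gives $2\Delta w(z)\le\Delta w(x)+\Delta w(y)$. By (\ref{ric}),
\[
U(x)+U(y)-2U(z)+\beta\,[u(x)^2+u(y)^2-2u(z)^2]\le0 .
\]
The terms with $U$ have a positive sum by (\ref{hyp}), and the bracket is
positive because $r>1$. This contradiction shows that $u$ is log-concave.

As $B$ grows to $\R^3$, the functions $u$ form a minimizing sequence for $E$.
By compactness and uniqueness they converge to $\psi$ in $L^2$, and a
subsequence converges almost everywhere. Thus $w=-\log\psi$ is convex.

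Finally, the coefficient $U+\beta\psi^2-\mu$ is $O(1+|x|^2)$. On the ball of
radius $(1+|x|)^{-1}$ about $x$, the Harnack inequality and the interior
gradient estimate \cite{gt} give $|\nabla w(x)|\le C(1+|x|)$. Equation
(\ref{ric}), now for $\psi$, gives $\Delta w=O(1+|x|^2)$. By convexity this
bounds $\nabla^2w$, so $\psi$ is regular.

\head{(b) Energy of a displaced condensate}
Let $\chi=e^{-w}$ be regular with $\eta(\chi)<\infty$, and let $f$ be a
positive state of class $C^1$. Write $n=\chi^2$, $\rho=f^2$ and
$H=\nabla^2w\ge0$.

We use the following theorem \cite{cf}. For two positive, locally H\"older
continuous probability densities on $\R^3$, the Brenier map, which is the
gradient of a convex function carrying the first density to the second, is a
$C^1$ diffeomorphism of $\R^3$. Let $S$ be this map from $n$ to $\rho$, and put
\[
T=S^{-1},\qquad \xi(x)=S(x)-x,\qquad J=\nabla S .
\]
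The matrix $J$ is symmetric and positive definite, $n=\rho(S)\det J$, and
$\xi\in L^2(n\,dx)$. We treat the three terms of the energy in turn. In the
integrations by parts we use smooth, radially decreasing cutoffs
$\theta_k(x)=\theta(x/k)$ which increase to $1$.

For the kinetic energy $K(f)=\frac12\int|\nabla f|^2$, introduce
\[
Y^2=\int n\,|v_f(S)-v_\chi|^2 .
\]
Since $v_\chi=-\nabla w$, expanding the square and changing variables gives
\begin{equation}
\tfrac12Y^2=K(f)+K(\chi)+\tfrac12\int\nabla\rho\cdot\nabla w(T). \label{sq}
\end{equation}
The last integral converges absolutely, because $\nabla f$ and $f\nabla w(T)$
are in $L^2$. The divergence of $\nabla w(T)$ is $\tr(HJ^{-1})$ evaluated at
$T$, which is nonnegative. We insert $\theta_k$ and integrate by parts. The
term with $\nabla\theta_k$ tends to zero, and monotone convergence gives
\[
-\int\nabla\rho\cdot\nabla w(T)=\int n\tr(HJ^{-1}).
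\]
Similarly $4K(\chi)=\int n\tr H$. Equation (\ref{sq}) becomes
\begin{equation}
K(f)-K(\chi)=\tfrac12Y^2+\tfrac12\int n\tr\big[H(J^{-1}-1)\big]. \label{kin}
\end{equation}

For the other two terms, the change of variables and (\ref{hyp}) give
\begin{align}
\frac\beta2\int(\rho^2-n^2)&=\frac\beta2\int n^2\Big(\frac1{\det J}-1\Big),
\label{int}\\
\int U(\rho-n)&\ge\int n\Big[\nabla U\cdot\xi+\frac12\xi\cdot A\xi\Big].
\label{pot}
\end{align}

We next express $\nabla U$ through the stress in the cloud. The identities
\[
\chi^2\partial_j(\Delta\chi/\chi)
=\sum_k\partial_k(\chi\,\partial_j\partial_k\chi-\partial_j\chi\,\partial_k\chi),
\qquad \chi\nabla^2\chi-\nabla\chi\otimes\nabla\chi=-nH
\]
yield
\begin{equation}
n\nabla\mu_\chi=n\nabla U+\dv\Pi,\qquad
\Pi=\frac12nH+\frac\beta2n^2\,1\ \ge0 . \label{stress}
\end{equation}
We multiply by $\theta_k\xi$ and integrate. Since $|\Pi|/n$ grows at most
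polynomially, $\tr\Pi$ and $|\Pi||\xi|$ are integrable, and the term with
$\nabla\theta_k$ tends to zero. The functions $n\nabla\mu_\chi\cdot\xi$ and
$n\nabla U\cdot\xi$ are integrable, and $\tr(\Pi J)\ge0$. In the limit,
\begin{equation}
\int n\nabla U\cdot\xi=\int n\nabla\mu_\chi\cdot\xi+\int\tr\big[\Pi(J-1)\big].
\label{bal}
\end{equation}

Adding (\ref{kin})--(\ref{pot}) and using (\ref{bal}), we find
\begin{align}
E(f)-E(\chi)\ge{}&\int n\Big[\nabla\mu_\chi\cdot\xi+\frac12\xi\cdot A\xi\Big]
+\frac12Y^2\nonumber\\
&+\frac12\int n\tr\big[H(J+J^{-1}-2)\big]\nonumber\\
&+\frac\beta2\int n^2\Big[\frac1{\det J}-1+\tr(J-1)\Big]. \label{key}
\end{align}
The second line is nonnegative because $H\ge0$ and $J+J^{-1}\ge2$. The third
is nonnegative because $1/\det J\ge1-\log\det J\ge1-\tr(J-1)$. Once they are
dropped, $\beta$ no longer appears explicitly.

To obtain (\ref{main2}), take $f=\psi$ and use the pointwise bound
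\[
\nabla\mu_\chi\cdot\xi+\tfrac12\xi\cdot A\xi
\ge-\tfrac12\nabla\mu_\chi\cdot A^{-1}\nabla\mu_\chi .
\]
If $\eta(\chi)=\infty$, there is nothing to prove.

To obtain (\ref{main1}), take $\chi=\psi$, which is allowed by (a). Then
$\nabla\mu_\chi=0$. Pairing $(x,v_\psi(x))$ with $(S(x),v_f(S(x)))$ gives an
admissible $\pi$ in (\ref{dist}), with cost $\int n\,\xi\cdot A\xi+Y^2$. This
proves (\ref{main1}) for positive $C^1$ states.

Now let $f\ge0$ be any nonnegative state. Convolution with narrow Gaussians,
followed by normalization, gives smooth positive states $f_k$ with $f_k\to f$
in $H^1$ and $|x|f_k\to|x|f$ in $L^2$. Hence $E(f_k)\to E(f)$. Along a
subsequence $v_{f_k}\to v_f$ almost everywhere on $\{f>0\}$, while
$f_k^2\to f^2$ in $L^1$. It follows that $\nu_{f_k}\to\nu_f$ weakly. The
Wasserstein distance is weakly lower semicontinuous \cite{vil}, so
(\ref{main1}) holds for $f$.

For a complex state, $v_\phi=v_{|\phi|}+iq$, where the real field $q$ is the
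flow velocity. Since $v_\psi$ is real, passing from $|\phi|$ to $\phi$ adds the
same quantity $\int|\phi|^2|q|^2$ to both sides of (\ref{main1}). Thus
(\ref{main1}) holds for all states.

It remains to check the equality case. Let $\nabla^2U\equiv A$ and
$\chi(x)=\psi(x-b)$. Then $\nabla\mu_\chi=Ab$, so $\eta(\chi)^2=b\cdot Ab$. By
(\ref{obs}), $D(\chi,\psi)^2\ge b\cdot Ab$. Hence both (\ref{main1}) and
(\ref{main2}) are equalities, and the proof is complete.

\head{(c) Condensate in an arbitrary field}
Let $U_0$ and $U=U_0+R$ both satisfy our assumptions, with $A$ referring to
$U$. Let $\psi_0$ be the ground state in $U_0$ at the same $\beta$, with energy
$E_0$ and averages $\la\cdot\ra_0$. By (a) it is regular, and in the potential
$U$ it has $\nabla\mu_{\psi_0}=\nabla R$. Therefore
\begin{equation}
D(\psi_0,\psi)^2\le2\,[E_0+\la R\ra_0-E(\psi)]
\le\la\nabla R\cdot A^{-1}\nabla R\ra_0 . \label{resp}
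\end{equation}
This is not a perturbative statement, and the field enters the right side only
through $A$ and its values on the unperturbed cloud. For the bare trap $U_0$
and $R=\Phi$ it gives, also in ordinary units,
\begin{equation}
W_2(\psi_0^2,\psi^2)\le\frac{\la|{\bf g}|^2\ra_0^{1/2}}{\omega^2},\qquad
{\bf g}=-\nabla\Phi . \label{sag}
\end{equation}
The familiar sag $g/\omega^2$ is thus a bound on the entire rearrangement of
the density, for every atom number. A uniform field along the softest axis of a
harmonic trap attains it.

Convexity of the total potential can be dropped at the price of a factor of
two. Suppose only that $U_0$ satisfies our assumptions, with $A$ and $\omega$
now referring to $U_0$, and that $|\nabla\Phi|\le g$. Such a bound holds for
every bounded mass density of compact support. Let $\phi$ be any state whose
energy in $U_0+\Phi$ does not exceed that of $\psi_0$. Applying (\ref{main1})
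to $U_0$ gives
\[
\tfrac12D(\phi,\psi_0)^2\le\int\Phi\,(\psi_0^2-|\phi|^2)\le gW_2
\le\frac g\omega D(\phi,\psi_0),
\]
and so
\begin{equation}
D(\phi,\psi_0)\le\frac{2g}\omega,\qquad
W_2(|\phi|^2,\psi_0^2)\le\frac{2g}{\omega^2}. \label{rough}
\end{equation}
This applies to the new ground state. It also applies at all times to an
energy-conserving GP evolution of $\psi_0$ after the field is switched on. In
the latter case the constant is optimal: a uniform field along the softest axis
of a harmonic trap makes the cloud oscillate rigidly \cite{dob}, with maximal
displacement $2g/\omega^2$.

\head{(d) Condensate in a constant gravity gradient}
We turn to the model of \cite{kul}. The trap frequencies are $\Omega_i$, the
gradient is $\Gamma={\rm diag}(\Gamma_i)$ with $\sum_i\Gamma_i=0$, and
$\gamma_i^2=\Omega_i^2+\Gamma_i>0$. A linear term in the potential only
translates the cloud, so we center it at the origin and take
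$A={\rm diag}(\gamma_i^2)$.

Integrating (\ref{stress}) against $x_i$ gives the directional virial relation
\cite{ds}
\begin{equation}
\gamma_i^2\sigma_i^2=p_i^2+I,\qquad I=\frac\beta2\int\psi^4 . \label{vir}
\end{equation}
Let a superscript $0$ mark the values at $\Gamma=0$. We measure the deformation
and the tidal force by
\[
d_i^2=\gamma_i^2(\sigma_i-\sigma_i^0)^2+(p_i-p_i^0)^2,\qquad
d^2=\sum_id_i^2,\qquad t^2=\sum_i(\Gamma_i\sigma_i^0)^2 .
\]
From (\ref{obs}) and (\ref{resp}) we have $d\le t/\omega$.

For a lower bound, subtract the relations (\ref{vir}) with and without the
gradient:
\[
\Gamma_i(\sigma_i^0)^2+b_i=I-I^0,\qquad
b_i=\gamma_i^2\big[\sigma_i^2-(\sigma_i^0)^2\big]-\big[p_i^2-(p_i^0)^2\big].
\]
Put $\Lambda^2=\max_i(\gamma_i^2+\Omega_i^2)$. Since
$p_i^0\le\Omega_i\sigma_i^0$ by (\ref{vir}), the Cauchy-Schwarz inequality
gives $|b_i|\le2\Lambda\sigma_i^0d_i+d_i^2$. We multiply the displayed relation
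by $\Gamma_i$ and sum. The interaction cancels because $\Gamma$ is traceless,
and we obtain $t^2\le2\Lambda td+\|\Gamma\|d^2$. Together with $d\le t/\omega$,
this gives
\begin{equation}
\frac{t}{2\Lambda+\|\Gamma\|/\omega}\le d\le\frac t\omega
\qquad\text{for every }\beta\ge0. \label{two}
\end{equation}
For a weak gradient and an isotropic trap, the two bounds differ by a factor
close to $2\sqrt2$.

The accuracy of the two limiting solutions of \cite{kul} can also be estimated.
The ideal gas state $\chi_G$ has the density
$n_G=(\gamma_1\gamma_2\gamma_3/\pi^3)^{1/2}\exp(-\sum_i\gamma_ix_i^2)$. It is
regular and has $\nabla\mu_{\chi_G}=\beta\nabla n_G$. A Gaussian integral gives
\begin{equation}
D(\chi_G,\psi)^2\le\frac{2\beta^2\gamma_1\gamma_2\gamma_3}{3^{5/2}\pi^3}
\sum_i\frac1{\gamma_i}. \label{weak}
\end{equation}

The TF density $n_{TF}$ has the chemical potential
$\mu_{TF}=\frac12(15aN\gamma_1\gamma_2\gamma_3/\zeta)^{2/5}$ and the energy
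$\frac57\mu_{TF}$ \cite{ds}. Use the convolution $n_G*n_{TF}$ as a trial
density. The kinetic and interaction energies are convex in the density, so
they do not exceed those of $n_G$ and $n_{TF}$ respectively. The second moments
add. Hence
\begin{equation}
E(\psi)\le\varepsilon:=\frac12\sum_i\gamma_i+\frac57\mu_{TF}. \label{eps}
\end{equation}
The energy without its kinetic term exceeds its minimum by at least
$\frac12\omega^2W_2^2$ \cite{mc,otto}. With (\ref{eps}) this gives
$\omega^2W_2(\psi^2,n_{TF})^2\le\sum_i\gamma_i$, whereas the size of the cloud
grows as $N^{1/5}$.

In (e) we need a fourth moment. Put $s=\sum_i\gamma_i^2x_i^2$ and $K=K(\psi)$.
By (\ref{vir}) and (\ref{gp}),
\[
\la s\ra=2K+3I,\qquad E(\psi)=2K+\tfrac52I,\qquad\mu=2K+\tfrac72I .
\]
Thus $\la s\ra\le\frac65\varepsilon$ and $\mu\le\frac75\varepsilon$.
Multiplying (\ref{gp}) by $s\psi$ and integrating gives
\[
\tfrac12\int s|\nabla\psi|^2+\tfrac12\la s^2\ra+\beta\int s\psi^4
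=\mu\la s\ra+\tfrac12\sum_i\gamma_i^2 .
\]
Since $\sum_i\gamma_i^2\le4\varepsilon^2$, we conclude that
\begin{equation}
\la s^2\ra\le\Big(\frac{84}{25}+4\Big)\varepsilon^2<9\varepsilon^2 . \label{mom}
\end{equation}

\head{(e) Corrections to the gradient approximation}
We return to the exact field in a harmonic trap and take $A=\omega^2\,1$ in
(\ref{hyp}). Place the origin at the minimum of $U$. The quadratic
approximation is $U_*=U(0)+\frac12x\cdot A_*x$, where
$A_*=\Omega^2+\nabla^2\Phi(0)$ may have off-diagonal elements. Let $\gamma_i^2$
be the eigenvalues of $A_*$, and let $\psi_*$, $E_*$ and $\la\cdot\ra_*$ refer
to the ground state in $U_*$. The bounds (\ref{eps}) and (\ref{mom}) hold in
the principal axes of $A_*$, with energies counted from $U(0)$.

Put $R=U-U_*$ and suppose that
\begin{equation}
\|\nabla^2\Phi(x)-\nabla^2\Phi(0)\|\le M|x|\quad\text{for all }x. \label{third}
\end{equation}
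If this holds with a constant $M_0$ within a distance $\ell$ of the origin, one
may take $M=\max(M_0,\,2\ell^{-1}\sup\|\nabla^2\Phi\|)$. Then
$|\nabla R|\le\frac12M|x|^2\le Ms/(2\omega^2)$, and (\ref{resp}) and
(\ref{mom}) give
\begin{equation}
D(\psi,\psi_*)\le\frac{3M\varepsilon}{2\omega^3},\qquad
0\le E_*+\la R\ra_*-E(\psi)\le\frac{9M^2\varepsilon^2}{8\omega^6}. \label{err}
\end{equation}
By (\ref{obs}), the first inequality bounds the errors in the center, the
widths and the rms momenta along any three orthogonal axes.

The center can be located more precisely. Integrating (\ref{stress}) shows that
the total force on the ground state vanishes, so
$A_*\bar x=-\int\psi^2\nabla R$. From (\ref{third}),
\[
|\nabla R(y)-\nabla R(x)|\le M|y-x|\big(|x|+\tfrac12|y-x|\big).
\]
Averaging over the optimal coupling of $\psi_*^2$ and $\psi^2$, we get
\begin{equation}
\big|A_*\bar x+\la\nabla R\ra_*\big|
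\le M\delta\Big(\frac1\omega\sqrt{\frac{6\varepsilon}5}+\frac\delta2\Big),
\qquad\delta=\frac{3M\varepsilon}{2\omega^4}. \label{com}
\end{equation}
The remainder is of second order in $M$. For a trap and a vacuum field with a
common symmetry axis $z$, Laplace's equation shows that the cubic term of
$\Phi$ contributes
\[
-\frac{\partial_z^3\Phi(0)}{2\gamma_z^2}\,(\sigma_z^2-\sigma_\perp^2)
\]
to the axial component of $-A_*^{-1}\la\nabla R\ra_*$, where $\sigma_z$ and
$\sigma_\perp$ are the widths of $\psi_*$. Through these widths the shift
depends on the atom number, an effect which the quadratic model cannot contain.

\bigskip
We now summarize. The inequalities (\ref{main1}) and (\ref{main2}) hold with
the same optimal constants for the ideal gas, for a strongly repulsive cloud,
and for every coupling in between. They give the response bound (\ref{resp})
without any expansion of the gravitational potential. For a constant gradient,
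(\ref{two}) fixes the size of the deformation up to a factor independent of
$N$, and (\ref{err}) bounds everything that this approximation omits.

The results have limits. They belong to the GP theory at zero temperature, and
they bound the widths without giving them in closed form. The momentum errors
are absolute, so they control the momentum ratios only while the bound on $D$
is small compared with the $p_i$. We have not proved (\ref{main2}) without
log-concavity, and we do not know whether the factor of two in (\ref{rough}) is
needed for ground states.

As an illustration, take $10^5$ atoms of $^{87}$Rb with $a=5.3$~nm in an
isotropic trap of angular frequency $20~{\rm s}^{-1}$. Then
$\zeta\approx6\,\mu$m and $\varepsilon\approx7.8$. For the terrestrial gradient
$\Gamma=(1.5,\,1.5,\,-3)\times10^{-6}~{\rm s}^{-2}$, the relation
$\la s\ra\ge E(\psi)\ge\frac57\mu_{TF}$ in the bare trap gives
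$\sigma_i^0>1.4$, and (\ref{two}) gives $d>4\times10^{-9}$. Suppose that nearby
masses make $M$ as large as $2\times10^{-3}~{\rm m}^{-1}{\rm s}^{-2}$. Then
(\ref{err}) gives $D(\psi,\psi_*)<4\times10^{-10}$. Under these assumptions,
all higher derivatives of the field together change the tidal deformation by
less than ten percent.

\end{document}
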